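\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\uQ}{\underline{\mathrm{Q}}}
\newcommand{\uR}{\underline{\mathrm{R}}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
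\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Degenerations between higher order structure tensors]{Degenerations between higher order structure tensors of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 16S80, 68Q17, 52A35}
\keywords{degeneration, border subrank, border rank, structure tensor, Tverberg's theorem}

\begin{document}

\begin{abstract}
We classify the degenerations between structure tensors of unital associative algebras that persist at high order. (1) The $k$-fold product of $\calA$ degenerates to the $k$-fold product of $\calB$ for every $k$ if and only if $\calB$ is a quotient of an algebra degeneration of $\calA$. It restricts to it for every $k$ if and only if $\calB$ is a quotient of a subalgebra of $\calA$. In both cases one explicit value of $k$ decides the matter. (2) For large $k$, the subrank and the border subrank of the $k$-fold product of any algebra equal the sum of the dimensions of its simple modules. (3) For large $k$, the border rank of the $k$-fold product of a commutative algebra is the least dimension of a smoothable algebra mapping onto it. (4) We obtain the border bond dimension of translation invariant matrix product states on long rings. The main tool is an ordered version of Tverberg's theorem over valued fields. Result (1) extends a theorem of Bl\"aser and Lysikov from algebras of equal dimension to arbitrary pairs, and (2) answers a question of Chang, Gesmundo and Zuiddam.
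\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Restriction} and \emph{degeneration} are the two preorders by which Strassen \cite{Str87} compared the complexity of multilinear maps. Rank, border rank, subrank and border subrank all record the position of a tensor relative to the unit tensors in one of these preorders; see \cite{BCS97}. Degeneration is the harder of the two to rule out. The usual obstructions are numerical invariants, and each of them is effective only for particular tensors. In this paper we describe both preorders completely for iterated multiplication in algebras, once the number of factors is large.

\subsection*{Structure tensors and degenerations of algebras}
Let $\calA$ be a finite-dimensional unital associative algebra over $\bbC$. Its $k$-th structure tensor $T^{(k)}_\calA$ is the tensor of order $k+1$ given by $(a_1,\dots,a_k)\mapsto a_1\cdots a_k$. The algebras $\bbC^r$ give the unit tensors, and the matrix algebras $\Mat_n$ give iterated matrix multiplication.

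Bl\"aser and Lysikov \cite[Thm.~3.2]{BL16} proved that, if $\dim\calA=\dim\calB$, then $T^{(2)}_\calA$ degenerates to $T^{(2)}_\calB$ exactly when $\calA$ degenerates to $\calB$ as an algebra. For unequal dimensions there are tensor degenerations with no algebraic counterpart. The best known one is Strassen's degeneration of $T^{(2)}_{\Mat_n}$ to $T^{(2)}_{\bbC^r}$ with $r=\lceil 3n^2/4\rceil$ \cite{Str87}, which is optimal by \cite{KMZ}. The algebra $\Mat_n$ itself contains no more than $n$ nonzero orthogonal idempotents.

\subsection*{Behaviour at high order}
The growth of the rank of $T^{(k)}_\calA$ with $k$ was studied by Bl\"aser, Mayer and Shringi \cite{BMS23}. Chang, Gesmundo and Zuiddam \cite[Thm.~2.6]{CGZ26} showed that a degeneration from $T^{(k)}_\calA$ to $T^{(k)}_\calB$ yields one at every lower order. Thus $k=2,3,\dots$ defines a decreasing sequence of preorders on algebras, and the border subrank $\uQ(T^{(k)}_\calA)$ decreases to a stable value $q_\infty(\calA)$. They computed this value for local commutative algebras and for upper triangular matrices, and asked how it relates to the structure of $\calA$ in general \cite[Sec.~2.4]{CGZ26}. Their upper bounds do not settle this even for $\Mat_n$. The value $n$ is stated there, but the bound proved by geometric rank \cite[Thm.~4.1]{CGZ26} never falls below $n(n+1)/2$.

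We determine the limit of the whole sequence of preorders. It consists of the relations that come from algebra: one may degenerate $\calA$ as an algebra and then pass to a quotient.

\subsection*{Further connections}
Three special cases have been studied in other languages.

\emph{Finite schemes.} The case $\calA=\bbC^r$ concerns border rank. Minimal border rank corresponds to smoothability \cite{BL16}, and for forms of high degree, border rank is governed by smoothable schemes \cite{BB14}. We obtain the analogous description of the border rank of $T^{(k)}_\calB$, minimal or not.

\emph{Tensor networks.} Restrictions of $T^{(k)}_{\Mat_n}$ are matrix product states on a ring with bond dimension $n$ \cite{PVWC07}. Passing to limits can lower the bond dimension on small rings \cite{CLVW20}. The case $\calA=\Mat_n$ shows how much of this saving remains on long rings.

\emph{Programs over monoids.} A restriction of $T^{(k)}_\calA$ is a linear analogue of a read-once program over a finite monoid. In that setting, Ramsey's theorem is used to find many positions at which a program acts in the same way; see \cite{BS95}. Our proof has the same outline. Finiteness is not available here, and its role is taken by convexity over a valued field.

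\subsection{Main results}
Put $\kappa(d)=2^{2^{3d^4}}$. For an algebra $\calA$ of dimension $d$, let $k(\calA)=3d^5$ if $\calA$ is commutative, and $k(\calA)=\kappa(d)$ otherwise.

\begin{enumerate}
\item \textbf{Classification.} For $k\ge k(\calA)$, the tensor $T^{(k)}_\calA$ degenerates to $T^{(k)}_\calB$ if and only if $\calB$ is a quotient of a degeneration of $\calA$. It restricts to $T^{(k)}_\calB$ if and only if $\calB$ is a quotient of a subalgebra of $\calA$ (Theorem~\ref{thm:main}).

\item \textbf{Border subrank.} If the simple $\calA$-modules have dimensions $n_1,\dots,n_s$, then
\[
\rmQ(T^{(k)}_\calA)=\uQ(T^{(k)}_\calA)=n_1+\dots+n_s\qquad\text{for all }k\ge k(\calA).
\]
More generally, degeneration to a direct sum of iterated matrix multiplication tensors is decided by a bin packing condition (Theorem~\ref{thm:semisimple}).

\item \textbf{Border rank.} Let $\calB$ be commutative, and let $\sigma$ be the least dimension of a smoothable algebra having $\calB$ as a quotient. Then $\uR(T^{(k)}_\calB)=\sigma$ for all $k\ge3\sigma^5$ (Theorem~\ref{thm:borderrank}).

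\item \textbf{Matrix product states.} On long rings, the border bond dimension of a matrix product state is determined by the algebra spanned by the products of its matrices (Theorem~\ref{thm:mps}). For block-injective states, neither limits nor site-dependent matrices lower the bond dimension.

\item \textbf{An ordered Tverberg theorem.} Over a non-archimedean valued field, every long sequence of points in a fixed dimension has many disjoint \emph{intervals} whose convex hulls share a point (Theorem~\ref{thm:tverberg}).
\end{enumerate}

We do not determine the least possible value of $k(\calA)$, nor the rate at which the border subrank approaches its limit. Section~\ref{sec:order} shows that the threshold must grow at least linearly in $\dim\calA$, also for matrix algebras, and relates the rate of decay to the Szemer\'edi--Trotter theorem.

\section{Preliminaries}\label{sec:prelim}

All algebras are nonzero, associative and unital, and algebras over a field are finite-dimensional. Subalgebras contain the identity, and homomorphisms preserve it. The letters $\calA,\calB$ denote algebras over $\bbC$. An \emph{interval} is a nonempty set of consecutive integers, and $I<J$ means $\max I<\min J$.

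\subsection{Restrictions and degenerations}
The tensor $T^{(k)}_\calA$ \emph{restricts} to $T^{(k)}_\calB$ if there are linear maps $X_1,\dots,X_k:\calB\to\calA$ and $Y:\calA\to\calB$ with
\begin{equation}\label{eq:restriction}
Y\bigl(X_1(b_1)\cdots X_k(b_k)\bigr)=b_1\cdots b_k\qquad\text{for all }b_1,\dots,b_k\in\calB.
\end{equation}
It \emph{degenerates} to $T^{(k)}_\calB$ if the multilinear map on the right is a limit of maps of the form on the left. The subrank $\rmQ(T^{(k)}_\calA)$ and the border subrank $\uQ(T^{(k)}_\calA)$ are the largest $r$ for which $T^{(k)}_\calA$ restricts, respectively degenerates, to $T^{(k)}_{\bbC^r}$. The border rank $\uR(T^{(k)}_\calB)$ is the least $r$ for which $T^{(k)}_{\bbC^r}$ degenerates to $T^{(k)}_\calB$.

The group $\GL(\calA)$ acts by change of basis on the bilinear products on the vector space $\calA$. An algebra is a \emph{degeneration of $\calA$} if it is isomorphic to a point in the orbit closure of the product of $\calA$. The degenerations of $\bbC^r$ are called \emph{smoothable}.

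\subsection{Valued fields}
To treat restrictions and degenerations together, we let $K$ be one of two fields with a non-archimedean absolute value. For restrictions, $K=\bbC$ with $|x|=1$ for all $x\ne0$. For degenerations, $K$ is the field of complex Puiseux series in $\eps$ with the $\eps$-adic absolute value. Write
\[
\calO=\{x\in K:|x|\le1\},\qquad \frakm=\{x\in K:|x|<1\},\qquad \calA_K=\calA\otimes_\bbC K.
\]
In both cases $K$ is algebraically closed and $\calO=\bbC\oplus\frakm$. We regard $\calB$ as an $\calO$-algebra on which $\frakm$ acts by zero. Since $\calO$ is a valuation ring, a finitely generated $\calO$-submodule of a $K$-vector space has a basis, and this basis is linearly independent over $K$.

\subsection{Chains}
Let $R$ be a $K$-algebra. A \emph{$\calB$-chain of length $k$ in $R$} is a sequence of $\bbC$-linear maps $X_1,\dots,X_k:\calB\to R$ with the following property. On the $\calO$-module $F\subseteq R$ generated by the products $X_1(b_1)\cdots X_k(b_k)$, there is an $\calO$-linear map $\phi:F\to\calB$ with
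\[
\phi\bigl(X_1(b_1)\cdots X_k(b_k)\bigr)=b_1\cdots b_k .
\]
Such a map is unique and surjective. As $F$ is free of rank at most $\dim_KR$, we get $\dim\calB\le\dim_KR$.

\begin{lemma}\label{lem:chain}
If $T^{(k)}_\calA$ restricts, respectively degenerates, to $T^{(k)}_\calB$, then there is a $\calB$-chain of length $k$ in $\calA_K$ for the corresponding field $K$.
\end{lemma}
\begin{proof}
For a restriction this is \eqref{eq:restriction}. A point in the closure of the image of a morphism of complex varieties is the limit of the image of a Laurent series point; for tensors this is the algebraic description of degeneration in \cite{Str87}. Hence a degeneration gives $\bbC$-linear maps $X_j:\calB\to\calA_K$ and a $K$-linear map $Y:\calA_K\to\calB\otimes K$ with
\[
Y\bigl(X_1(b_1)\cdots X_k(b_k)\bigr)\in b_1\cdots b_k+\calB\otimes\frakm .
\]
Let $\phi$ be $Y|_F$ followed by reduction modulo $\frakm$.
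\end{proof}

For an interval $I\subseteq\{1,\dots,k\}$, the maps $(X_j)_{j\in I}$ form a chain again. We denote its module by $F_I$. Its map is $\phi_I(y)=\phi(gyg')$, where $g$ and $g'$ are the products of the elements $X_j(1)$ before and after $I$. If $I$ is the union of intervals $I_1<\dots<I_s$ and $y_a\in F_{I_a}$, then multilinearity gives
\begin{equation}\label{eq:concat}
y_1\cdots y_s\in F_I,\qquad \phi_I(y_1\cdots y_s)=\phi_{I_1}(y_1)\cdots\phi_{I_s}(y_s).
\end{equation}
We call $z\in F_I$ \emph{neutral} if $\phi_I(z)=1$. We call $I$ \emph{regular} if every neutral element of $F_I$ is invertible in $R$.

\subsection{Models}
A \emph{model of $\calB$ in $R$} is an $\calO$-subalgebra $H\subseteq R$, finitely generated as an $\calO$-module, together with a surjective homomorphism of $\calO$-algebras $H\to\calB$. For $K=\bbC$, a model in $\calA$ presents $\calB$ as a quotient of a subalgebra. For Puiseux series, a model gives a degeneration.

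\begin{lemma}\label{lem:model}
Let $K$ be the field of Puiseux series. If $\calB$ has a model in $\calA_K$, then it has a model $H$ that spans $\calA_K$ over $K$. For such a model, $H/\frakm H$ is a degeneration of $\calA$ with quotient $\calB$.
\end{lemma}
\begin{proof}
Let $\phi:H_0\to\calB$ be a model, and let $\Lambda$ be the $H_0$-bimodule generated by $\calA\otimes\calO$. It is finitely generated over $\calO$ and spans $\calA_K$. Extend an $\calO$-basis of $H_0$ to a $K$-basis of $\calA_K$. Choose $c\in K\setminus\{0\}$ so small that $c\Lambda\cdot\Lambda\subseteq\Lambda$ and that all coordinates of elements of $c\Lambda$ lie in $\frakm$. Then $H=H_0+c\Lambda$ is an $\calO$-subalgebra, $c\Lambda$ is an ideal of $H$, and
\[
H_0\cap c\Lambda\subseteq\frakm H_0\subseteq\ker\phi .
\]
So $\phi$ extends to a homomorphism $H\to\calB$ that vanishes on $c\Lambda$.

An $\calO$-basis of $H$ is a $K$-basis of $\calA_K$. Therefore its structure constants satisfy every polynomial equation that holds on the $\GL(\calA)$-orbit of the product of $\calA$. These constants lie in $\calO$, and their residues satisfy the same equations. Thus $H/\frakm H$ is a degeneration of $\calA$. The map $\phi$ factors through it.
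\end{proof}

\section{An ordered Tverberg theorem}\label{sec:tverberg}

In this section $K$ may be any field with a non-archimedean absolute value. For points $x_1,x_2,\dots$ of an affine space over $K$ and a finite set $I$ of indices, put
\[
\conv(I)=\Bigl\{\sum_{i\in I}c_ix_i : c_i\in\calO,\ \sum_{i\in I}c_i=1\Bigr\}.
\]
This is the usual non-archimedean convex hull. It is closed under further combinations of the same kind, and it commutes with affine maps. Chernikov and Mennen \cite{CM23} proved Tverberg's theorem for this notion of convexity. Since our algebras need not be commutative, we need the parts to follow one another.

\begin{theorem}\label{thm:tverberg}
Let $x_1,\dots,x_N$ be points of an affine space of dimension at most $m$ over $K$, where $N\ge2^{2^{(m+1)\ell}}$. Then there are intervals $I_1<\dots<I_\ell$ with $\conv(I_1)\cap\dots\cap\conv(I_\ell)\ne\emptyset$.
\end{theorem}

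The corresponding statement for real convexity is false, already for an increasing sequence on a line. The proof adds one interval at a time, by means of the next lemma. Define $g(0,t)=t+1$ and $g(m,t)=2g(m-1,t)^2$, so that $2g(m,t)=(2t+2)^{2^m}$.

\begin{lemma}\label{lem:onestep}
Let $t\ge1$, and let $x_1,\dots,x_N$ be $N=g(m,t)$ points of an affine space of dimension $m$. Then there are intervals $I_0<I_1<\dots<I_t$ such that $\conv(I_0)$ meets $\conv(I_s)$ for every $s$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$ take singletons. Let $m\ge1$ and $h=g(m-1,t)\ge2$. Choose a nonconstant affine function $\psi$ with $\psi(x_1)=0$, and put $y_i=\psi(x_i)$. Call an index $i\ge2$ a \emph{jump} if
\[
|y_i-y_{i-1}|\ge|y_{i-1}|.
\]
The index $2$ is a jump. If $i$ is a jump, then $y_{i-1}+c(y_i-y_{i-1})=0$ for some $c\in\calO$, so $\conv(\{i-1,i\})$ meets the hyperplane $\psi=0$.

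Suppose that there are at least $2h-1$ jumps. Taking every second jump gives $h$ disjoint pairs $\{i-1,i\}$. In the hull of each pair choose a point on the hyperplane, and apply the induction hypothesis to these $h$ points. Replacing each resulting interval by the smallest interval that contains the corresponding pairs proves the claim.

Suppose now that there are at most $2h-2$ jumps. Cut $\{2,\dots,N\}$ just before each jump. As $N-1>(2h-2)h$, one of the pieces, say $J$, has at least $h$ elements. Let $p=\min J$. No other element of $J$ is a jump. Hence $y_p\ne0$, and the ultrametric inequality gives $|y_i-y_p|<|y_p|$ for all $i\in J$, by induction on $i$. It follows that
\begin{equation}\label{eq:ball}
|\psi(z)-\psi(z')|<|y_p|\qquad\text{for all }z,z'\in\conv(J).
\end{equation}
Project along the nonzero vector $x_p-x_1$, and apply the induction hypothesis to the images of the points indexed by $J$. We obtain intervals $I_0<\dots<I_t$ inside $J$ and, for $s=1,\dots,t$, points $z_s\in\conv(I_s)$ and $z_s'\in\conv(I_0)$ with
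\[
z_s=z_s'+\lambda_s(x_p-x_1),\qquad\lambda_s\in K.
\]
Applying $\psi$ and using \eqref{eq:ball} gives $|\lambda_s|<1$. So $z_s$ lies in $\conv(I_0\cup\{1,p\})$, and it suffices to replace $I_0$ by $\{1,\dots,\max I_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
We may assume that the dimension is $m$. Let $f(1)=1$ and $f(\ell+1)=g(m,f(\ell))$. We show by induction that $f(\ell)$ points suffice, the case $\ell=1$ being trivial.

Given $f(\ell+1)$ points, apply Lemma~\ref{lem:onestep} with $t=f(\ell)$, and choose $z_s\in\conv(I_0)\cap\conv(I_s)$. By induction, the sequence $z_1,\dots,z_t$ has $\ell$ disjoint intervals whose hulls contain a common point $z$. Each of them determines an interval of the original sequence, namely the smallest one containing the corresponding $I_s$. These $\ell$ intervals are disjoint, they lie after $I_0$, and their hulls contain $z$. Also $z\in\conv(I_0)$, because every $z_s$ lies there.

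Finally, $a_\ell=2f(\ell)+2$ satisfies $a_1=4$ and $a_{\ell+1}=a_\ell^{2^m}+2\le a_\ell^{2^{m+1}}$. Hence $f(\ell)\le a_\ell\le2^{2^{(m+1)\ell}}$.
\end{proof}

For commutative algebras the unordered theorem is enough. We include its short proof.

\begin{lemma}[\cite{CM23}]\label{lem:unordered}
Among $(m+1)(\ell-1)+1$ points of an affine space of dimension at most $m$, there are $\ell$ disjoint sets of indices whose hulls have a common point.
\end{lemma}
\begin{proof}
Any $m+2$ points satisfy an affine relation. Dividing by a coefficient of largest absolute value shows that one of them lies in the hull of the others. So the hull of a finite set is the hull of at most $m+1$ of its members. Remove these members, and repeat until $\ell-1$ sets have been removed. A remaining point lies in all $\ell-1$ hulls, and it forms the last set.
\end{proof}

\section{Classification at high order}\label{sec:main}

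This section is devoted to the main theorem.

\begin{theorem}\label{thm:main}
For algebras $\calA$ and $\calB$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $T^{(k)}_\calA$ degenerates to $T^{(k)}_\calB$ for every $k$;
\item $T^{(k)}_\calA$ degenerates to $T^{(k)}_\calB$ for some $k\ge k(\calA)$;
\item $\calB$ is a quotient of a degeneration of $\calA$.
\end{enumerate}
The equivalence also holds with ``restricts'' in \textup{(a)} and \textup{(b)} and ``subalgebra'' in \textup{(c)}.
\end{theorem}

We must turn a long chain into a model, and there are two cases. On a long regular interval, Theorem~\ref{thm:tverberg} replaces many of the maps $X_j$ by a single map, whose image generates a model (Proposition~\ref{prop:regular}). If there is no long regular interval, then noninvertible neutral elements occur throughout the chain, and we use them to move it into a smaller algebra (Proposition~\ref{prop:long}).

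\subsection{Regular intervals}
We use Razmyslov's bound in the Nagata--Higman theorem \cite{Raz74}: \emph{if an associative $\bbQ$-algebra without identity, of any dimension, satisfies $x^d=0$ for all $x$, then every product of $d^2$ of its elements is zero.} The following consequence is standard in the invariant theory of matrices; compare \cite{Pro76}. For an $\calO$-module $U$ of matrices, $U^t$ denotes the $\calO$-span of the products of $t$ elements of $U$, and $U^0=\calO\cdot1$.

\begin{lemma}\label{lem:razmyslov}
Let $U\subseteq\Mat_d(K)$ be an $\calO$-submodule containing $1$. Let $\ell=d^2$, or let $\ell=d$ if the elements of $U$ commute. If $\tr(U^\ell)\subseteq\calO$, then $U^\ell\subseteq U^{\ell-1}$.
\end{lemma}
\begin{proof}
By Razmyslov's theorem, the word $x_1\cdots x_{d^2}$ lies in the ideal generated by the $d$-th powers in the free $\bbQ$-algebra without identity. Taking multilinear parts, $x_1\cdots x_\ell$ is a rational linear combination of expressions
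\[
a\Bigl(\sum_{\pi\in\mathfrak S_d}w_{\pi(1)}\cdots w_{\pi(d)}\Bigr)b .
\]
Here $a,w_1,\dots,w_d,b$ are words that together use each variable once, and the $w_i$ are nonempty. For commuting variables the same holds with $\ell=d$ and $w_i=x_i$.

Substitute elements of $U$. The polarized Cayley--Hamilton identity writes the sum in parentheses as a rational combination of products of fewer than $d$ of the $w_i$, each multiplied by traces of products of the remaining $w_i$. Since $1\in U$, these traces lie in $\tr(U^\ell)\subseteq\calO$, and the shortened words lie in $U^{\ell-1}$. As $\bbQ\subseteq\calO$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $R$ be a $K$-algebra of dimension $d$. Suppose that a $\calB$-chain in $R$ has a regular interval of length $2^{2^{2d^4}}$, or that $R$ is commutative and the chain has a regular interval of length $d^3$. Then $\calB$ has a model in $R$.
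\end{proposition}
\begin{proof}
We may assume that the regular interval is the whole chain $X_1,\dots,X_k$. Put $g_0=1$ and $g_j=X_1(1)\cdots X_j(1)$. The element $g_k$ is neutral, so all $g_j$ are invertible. Replace $X_j(b)$ by $g_{j-1}X_j(b)g_j^{-1}$, which is the sandwiching used in \cite{BL16}. This multiplies all products of length $k$ on the right by $g_k^{-1}$. The new sequence is therefore a regular chain, and it has $X_j(1)=1$ for all $j$. Inserting $1$ at the unused positions gives
\begin{equation}\label{eq:subwords}
X_{j_1}(b_1)\cdots X_{j_\ell}(b_\ell)\in F,\qquad\phi\bigl(X_{j_1}(b_1)\cdots X_{j_\ell}(b_\ell)\bigr)=b_1\cdots b_\ell
\end{equation}
whenever $j_1<\dots<j_\ell$.

Regard the $X_j$ as points of the $K$-vector space $\Hom_\bbC(\calB,R)$, which has dimension at most $d^2$. In the first case let $\ell=d^2$. As $(d^2+1)d^2\le2d^4$, Theorem~\ref{thm:tverberg} gives intervals $I_1<\dots<I_\ell$ and a map $X$ such that
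\begin{equation}\label{eq:common}
X=\sum_{j\in I_s}c_jX_j,\qquad c_j\in\calO,\quad\sum_{j\in I_s}c_j=1\qquad(s=1,\dots,\ell).
\end{equation}
In particular $X(1)=1$. Use the $s$-th of these expressions for the $s$-th factor, and expand. By \eqref{eq:subwords},
\begin{equation}\label{eq:stationary}
X(b_1)\cdots X(b_\ell)\in F,\qquad\phi\bigl(X(b_1)\cdots X(b_\ell)\bigr)=b_1\cdots b_\ell .
\end{equation}

In the commutative case let $\ell=d$. We first check that $\calB$ is commutative. This is clear for $d=1$. For $d\ge2$ we have $k=d^3\ge d^2+2$, so some $X_j$ lies in the hull of the other maps, as in the proof of Lemma~\ref{lem:unordered}. Write $X_j=\sum_{i\ne j}c_iX_i$, and let $\gamma\in\bbC$ be the residue of $\sum_{i<j}c_i$. Expand the first factor of $X_j(b)X_j(b')$ and put the factors of each term in increasing order. By \eqref{eq:subwords},
\[
\phi\bigl(X_j(b)X_j(b')\bigr)=\gamma\,bb'+(1-\gamma)\,b'b .
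\]
The left side is symmetric in $b$ and $b'$, so either $\calB$ is commutative or $\gamma=1/2$. The same calculation applies to any $X$ that lies in the hulls of two disjoint sets. It remains to arrange a coefficient different from $1/2$.

Suppose that $\calB$ is not commutative, so that $d\ge3$. Let $L\subseteq\calO^k$ be the module of relations $\sum_ic_iX_i=0$. Its image $\bar L\subseteq\bbC^k$ has dimension at least $k-d^2$, because $\calO^k/L$ is free of rank at most $d^2$. Evaluating at $1$ shows that $\sum_ic_i=0$ for $c\in L$. Let $c\in L$ and let $j$ be an index with $c_j=0$. Multiply $\sum_ic_iX_i(b)=0$ by $X_j(b')$ and apply $\phi$. This gives $\bigl(\sum_{i<j}c_i\bigr)(bb'-b'b)=0$ in $\calB$, and hence
\begin{equation}\label{eq:partial}
\sum_{i<j}c_i\in\frakm .
\end{equation}
There are more than $d^2$ odd indices, so there is a relation $c\in L$ supported on the odd indices with some $|c_i|=1$. Applying \eqref{eq:partial} to all even $j$, together with $\sum_ic_i=0$, gives $c_i\in\frakm$ for every $i$. This is a contradiction, so $\calB$ is commutative.

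As both $R$ and $\calB$ are commutative, \eqref{eq:subwords} now holds for any distinct indices $j_1,\dots,j_\ell$. Since $(d^2+1)(d-1)+1\le d^3$, Lemma~\ref{lem:unordered} gives \eqref{eq:common} with disjoint sets $I_s$, and \eqref{eq:stationary} follows as before.

In either case, let $U$ be the $\calO$-span of $X(\calB)$. Then $1\in U$ and $U^\ell\subseteq F$. If $w\in F$ and $\lambda\in K\setminus\calO$, then $\lambda^{-1}\in\frakm$, so $1-\lambda^{-1}w$ is neutral and therefore invertible. Thus all eigenvalues of left multiplication by $w$ lie in $\calO$, and so does its trace. Lemma~\ref{lem:razmyslov}, applied in the left regular representation, gives $U^\ell\subseteq U^{\ell-1}$.

Put $H=U^{\ell-1}$. Then $UH\subseteq H$, so $H$ is an $\calO$-subalgebra containing $U$, and it is finitely generated as a module. By \eqref{eq:stationary} we have $\phi(1)=1$ and $\phi(X(b)h)=b\,\phi(h)$ for $b\in\calB$ and $h\in H$. Hence $\phi|_H$ is a surjective homomorphism.
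\end{proof}

\subsection{Passing to a smaller algebra}
Recall that the primitive idempotents of a $K$-algebra $R$ fall into one conjugacy class for each simple module. In particular there are at most $\dim R$ classes.

\begin{lemma}\label{lem:nonunits}
Let $z_1,\dots,z_{d+1}$ be noninvertible elements of a $K$-algebra $R$ of dimension $d$. Then there are an index $1\le i\le d$ and a primitive idempotent $p\in R$ with $p\,z_{i+1}\cdots z_{d+1}=0$.
\end{lemma}
\begin{proof}
The $d+1$ left ideals $Rz_i\cdots z_{d+1}$ are proper and increase with $i$, so two consecutive ones coincide. Thus $z=z_{i+1}\cdots z_{d+1}$ satisfies $z=tz$ for some $i\le d$ and some $t\in Rz_i$. The element $t$ is not invertible, so it is nilpotent in one of the local factors of the commutative algebra $K[t]$. The identity $e_0$ of this factor is a nonzero idempotent with $e_0z=e_0t^dz=0$. Take a primitive idempotent $p$ with $p=pe_0$.
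\end{proof}

\begin{proposition}\label{prop:long}
Let $R$ be a $K$-algebra of dimension $d$. Suppose that $R$ has a $\calB$-chain of length $\kappa(d)$, or that $R$ is commutative and has a $\calB$-chain of length $3d^5$. Then $\calB$ has a model in $R$.
\end{proposition}
\begin{proof}
We use induction on $d$. Let $f=2^{2^{2d^4}}$ in the first case and $f=d^3$ in the second. By Proposition~\ref{prop:regular}, we may assume that no interval of length $f$ is regular.

Call an interval of length $(d+1)f$ a \emph{block}. Cut a block into $d+1$ intervals of length $f$, and choose a noninvertible neutral element for each. Lemma~\ref{lem:nonunits} and \eqref{eq:concat} give a proper final segment $J$ of the block, a neutral element $z\in F_J$, and a primitive idempotent $p$ with
\begin{equation}\label{eq:bottleneck}
z=(1-p)z .
\end{equation}
Neutral elements are nonzero, so $p\ne1$. In particular $d\ge2$, which covers the start of the induction.

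Consider the first case, and put $k'=\kappa(d-1)$. Since $d(d+1)\le f$, we have
\[
\log_2\bigl(d(d+1)f(k'+1)\bigr)\le2\cdot2^{2d^4}+2^{3(d-1)^4}+1\le2^{3d^4}.
\]
So the chain contains $d(k'+1)$ disjoint blocks, and for $k'+1$ of them the idempotents $p$ are conjugate. We obtain intervals $J_0<\dots<J_{k'}$ separated by nonempty gaps, neutral elements $z_s\in F_{J_s}$, units $u_s\in R$, and one idempotent $e\ne0,1$ such that
\begin{equation}\label{eq:conjugate}
z_s=u_s\,e\,u_s^{-1}z_s\qquad(s=0,\dots,k').
\end{equation}
If $\{j,\dots,j'\}$ is the gap between $J_{s-1}$ and $J_s$, define
\[
Y_s(b)=X_j(b)X_{j+1}(1)\cdots X_{j'}(1),\qquad X_s'(b)=u_{s-1}^{-1}z_{s-1}Y_s(b)\,u_se .
\]
By \eqref{eq:conjugate}, each $X'_s$ takes values in $eRe$, and
\[
u_0\,X_1'(b_1)\cdots X'_{k'}(b_{k'})\,u_{k'}^{-1}z_{k'}=z_0Y_1(b_1)z_1\cdots Y_{k'}(b_{k'})z_{k'} .
\]
Let $I=\{\min J_0,\dots,\max J_{k'}\}$. By \eqref{eq:concat}, the right side lies in $F_I$, and $\phi_I$ sends it to $b_1\cdots b_{k'}$. Hence $X_1',\dots,X'_{k'}$ is a $\calB$-chain in $eRe$, with map $y\mapsto\phi_I(u_0\,y\,u_{k'}^{-1}z_{k'})$.

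In the commutative case, use only the first block of the chain, and put $e=1-p$. At least $3d^5-(d+1)d^3\ge3(d-1)^5$ positions follow this block. The maps $eX_j$ at these positions form a $\calB$-chain in $eRe$. Indeed, by \eqref{eq:bottleneck} and \eqref{eq:concat}, its map is $y\mapsto\phi_I(zy)$, where $I$ runs from $\min J$ to the end of the chain.

In both cases $eRe$ is an algebra with identity $e$ and dimension less than $d$. By induction, $\calB$ has a model $H'$ in $eRe$. Then $H'\oplus\calO(1-e)$ is a model in $R$, with the second summand mapped to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). If (b) holds, then Lemma~\ref{lem:chain} and Proposition~\ref{prop:long} give a model of $\calB$ in $\calA_K$. For restrictions this is (c). For degenerations, (c) follows from Lemma~\ref{lem:model}.

Suppose that $\phi:H\to\calB$ is a surjective homomorphism from a subalgebra of $\calA$. Then \eqref{eq:restriction} holds for every $k$, with each $X_j$ a linear section of $\phi$ and $Y$ a linear extension of $\phi$. This proves that (c) implies (a) for restrictions. The $k$-fold product depends polynomially and $\GL(\calA)$-equivariantly on the bilinear product. So if $\calA_0$ is a degeneration of $\calA$, then $T^{(k)}_\calA$ degenerates to $T^{(k)}_{\calA_0}$, which restricts to $T^{(k)}_\calB$ for every quotient $\calB$ of $\calA_0$.
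\end{proof}

\section{Border subrank, border rank and bond dimension}\label{sec:applications}

We now specialize Theorem~\ref{thm:main} to semisimple $\calB$, to $\calA=\bbC^r$, and to $\calA=\Mat_n$.

\subsection{Border subrank}
For a semisimple target, degeneration at high order is no stronger than restriction, and the radical of $\calA$ plays no part.

\begin{theorem}\label{thm:semisimple}
Let the simple $\calA$-modules have dimensions $n_1,\dots,n_s$, let $\calB=\Mat_{m_1}\times\dots\times\Mat_{m_t}$, and let $k\ge k(\calA)$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $T^{(k)}_\calA$ degenerates to $T^{(k)}_\calB$;
\item $T^{(k)}_\calA$ restricts to $T^{(k)}_\calB$;
\item there is a map $\pi:\{1,\dots,t\}\to\{1,\dots,s\}$ with $\sum_{j:\pi(j)=i}m_j\le n_i$ for all $i$.
\end{enumerate}
In particular, $\rmQ(T^{(k)}_\calA)=\uQ(T^{(k)}_\calA)=n_1+\dots+n_s$.
\end{theorem}
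\begin{proof}
If (c) holds, then $\calA/\rad\calA=\prod_i\Mat_{n_i}$ has a subalgebra of block diagonal matrices with quotient $\calB$. Its preimage in $\calA$ gives (b). Clearly (b) implies (a).

Assume (a). By Lemma~\ref{lem:chain}, Proposition~\ref{prop:long} and Lemma~\ref{lem:model}, there is a model $H$ of $\calB$ that spans $\calA_K$. Put $\bar H=H/\frakm H$. The simple $\calA_K$-modules $V_1,\dots,V_s$ have dimensions $n_1,\dots,n_s$. Let $\Lambda_i\subseteq V_i$ be the $H$-module generated by a basis of $V_i$. It is free of rank $n_i$ over $\calO$, so $\bar\Lambda_i=\Lambda_i/\frakm\Lambda_i$ is an $\bar H$-module of dimension $n_i$.

The character of the regular $\calA_K$-module is an integer combination of the characters of the $V_i$. Restrict this identity to $H$ and reduce modulo $\frakm$. It shows that the character of the regular $\bar H$-module is an integer combination of the characters of the $\bar\Lambda_i$. The characters of the simple $\bar H$-modules are linearly independent, and every simple module occurs in the regular module. Hence every simple $\bar H$-module is a composition factor of some $\bar\Lambda_i$.

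The simple $\calB$-modules $\bbC^{m_1},\dots,\bbC^{m_t}$ are pairwise nonisomorphic simple $\bar H$-modules. Choose $\pi(j)$ so that the $j$-th of them occurs in $\bar\Lambda_{\pi(j)}$. Comparing dimensions gives (c). The last assertion is the case $m_1=\dots=m_t=1$.
\end{proof}

Thus $q_\infty(\calA)$ is the largest number of nonzero orthogonal idempotents in $\calA$. It is additive under direct products and multiplicative under tensor products. By contrast, the asymptotic subrank of $T^{(k)}_{\Mat_n}$ is $n^2$ for every $k$ \cite{VC17}, so the limit in the order and the limit in the number of copies cannot be exchanged.

\subsection{Border rank}
For a commutative algebra $\calB$, let $\sigma(\calB)$ be the least dimension of a smoothable algebra with quotient $\calB$. In other words, it is the least length of a smoothable scheme containing $\operatorname{Spec}\calB$. It is finite, because $\calB$ is a quotient of a tensor product of algebras $\bbC[x]/(p(x))$, and such products are smoothable.

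\begin{theorem}\label{thm:borderrank}
Let $\calB$ be commutative. Then $\uR(T^{(k)}_\calB)\le\sigma(\calB)$ for all $k$, with equality for $k\ge3\sigma(\calB)^5$.
\end{theorem}
\begin{proof}
The inequality is the implication from (c) to (a) in Theorem~\ref{thm:main}. Let $r=\uR(T^{(k)}_\calB)$ and $k\ge3\sigma(\calB)^5$. Then $k\ge k(\bbC^r)$, so $\calB$ is a quotient of a degeneration of $\bbC^r$. Hence $\sigma(\calB)\le r$.
\end{proof}

\subsection{Matrix product states}
The \emph{border bond dimension} of $\Psi\in(\bbC^q)^{\otimes N}$ on a ring is the least $n$ such that $\Psi$ is a limit of tensors
\begin{equation}\label{eq:ring}
\sum_{i_1,\dots,i_N}\tr\bigl(P^{(1)}_{i_1}\cdots P^{(N)}_{i_N}\bigr)\,e_{i_1}\otimes\dots\otimes e_{i_N},\qquad P^{(j)}_i\in\Mat_n .
\end{equation}
Let $\beta(\calB)$ be the least $n$ such that $\calB$ is a quotient of a degeneration of $\Mat_n$. The regular representation and Theorem~\ref{thm:main} give $\beta(\calB)\le\dim\calB$.

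\begin{theorem}\label{thm:mps}
Let $M_1,\dots,M_q\in\calB$ be elements whose products of some length $s\ge1$ span $\calB$. Let $\lambda$ be a linear form on $\calB$ whose kernel contains no nonzero two-sided ideal, and put
\[
\Psi_N=\sum_{i_1,\dots,i_N}\lambda(M_{i_1}\cdots M_{i_N})\,e_{i_1}\otimes\dots\otimes e_{i_N}.
\]
Then $\Psi_N$ has border bond dimension $\beta(\calB)$ for all $N\ge s\bigl(\kappa(\beta(\calB)^2)+2\bigr)$.
\end{theorem}
\begin{proof}
For $n=\beta(\calB)$, the tensor $T^{(N)}_{\Mat_n}$ degenerates to $T^{(N)}_\calB$. Given approximating maps $X_j$ and $Y$, put $P^{(j)}_i=X_j(M_i)$. Write $\lambda(Y(a))=\tr(Za)$ and absorb $Z$ into the first site. This exhibits $\Psi_N$ as a limit of tensors \eqref{eq:ring}.

Conversely, let $n\le\beta(\calB)$ be the border bond dimension, and put $k=\kappa(\beta(\calB)^2)\ge k(\Mat_n)$. Cut the sites into $k+2$ intervals of length at least $s$. The products of the $M_i$ of any fixed length at least $s$ span $\calB$. So on each interval we can express $b\in\calB$, linearly in $b$, as a combination of words. Contracting with these combinations shows that $\lambda(b_0b_1\cdots b_{k+1})$ is a limit of forms
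\[
\tr\bigl(X_0(b_0)X_1(b_1)\cdots X_{k+1}(b_{k+1})\bigr)
\]
with linear maps $X_j:\calB\to\Mat_n$.

The forms $x\mapsto\lambda(axa')$ span $\calB^*$, since their common kernel is an ideal contained in $\ker\lambda$. Hence there are $a_\nu,a'_\nu,c_\nu\in\calB$ with $x=\sum_\nu\lambda(a_\nu xa'_\nu)c_\nu$ for all $x\in\calB$. Put
\[
Y(P)=\sum_\nu\tr\bigl(X_0(a_\nu)\,P\,X_{k+1}(a'_\nu)\bigr)c_\nu .
\]
Then $Y(X_1(b_1)\cdots X_k(b_k))$ tends to $b_1\cdots b_k$. By Theorem~\ref{thm:main}, $\beta(\calB)\le n$.
\end{proof}

\begin{example}
Let $\calB=\prod_j\Mat_{m_j}$ and let $\lambda$ be the trace. Then $\Psi_N$ is a block-injective matrix product state \cite{PVWC07}, and Theorem~\ref{thm:semisimple} gives $\beta(\calB)=\sum_jm_j$. This is the bond dimension of the given representation. In particular, the GHZ state with $r$ levels has border bond dimension $r$ on long rings, whereas about $\sqrt{4r/3}$ suffices on three sites.
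\end{example}

\begin{example}
Let $\calB=\bbC[x]/(x^r)$, $M_1=1$ and $M_2=x$, and let $\lambda$ be the coefficient of $x^{r-1}$. Then $\Psi_N$ is the Dicke state with $r-1$ excitations. For every element $a$ of $\Mat_n$, the powers $a,\dots,a^{n+1}$ are linearly dependent. This property passes to degenerations and to quotients. Taking $a=1+x$ gives $\beta(\calB)=r$.
\end{example}

\section{The order of stabilization}\label{sec:order}

The threshold in Theorem~\ref{thm:main} has to depend on $\calA$. The algebra $\bbC[x]/(x^d)$ has $q_\infty=1$, but its $k$-th structure tensor has border subrank at least $2$ for $k\le d-1$ \cite[Thm.~3.4]{CGZ26}. So the optimal threshold for commutative algebras of dimension $d$ lies between $d$ and $3d^5$.

For matrix algebras we obtain a lower bound from arrangements of lines. The construction uses quadratic weights, as in \cite{Str87}. The degeneration in \cite[Thm.~5.1]{CGZ26} corresponds to lines with integer slopes in a grid.

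\begin{proposition}\label{prop:lines}
Let $\mathcal L$ be a set of $r$ nonvertical lines in $\bbR^2$. Suppose that there are $k+1\ge2$ vertical lines, each meeting the union of $\mathcal L$ in at most $n$ points. Then $\uQ(T^{(k)}_{\Mat_n})\ge r$.
\end{proposition}
\begin{proof}
Let the vertical lines have abscissae $t_0<\dots<t_k$. Label the intersection points on the $j$-th of them by distinct indices $i\in\{1,\dots,n\}$, and write them as $(t_j,y_j(i))$. In the basis of matrix units,
\[
T^{(k)}_{\Mat_n}=\sum_{i_0,\dots,i_k}e_{i_0i_k}\otimes e^*_{i_0i_1}\otimes\dots\otimes e^*_{i_{k-1}i_k}.
\]
Let $(v_L)_{L\in\mathcal L}$ be a basis of $\bbC^r$, and let $\eps>0$ be real. On the factors $0$ and $j\ge1$, respectively, apply the maps
\[
e_{ii'}\mapsto\eps^{-\frac{(y_k(i')-y_0(i))^2}{t_k-t_0}}v_L,\qquad
e^*_{ii'}\mapsto\eps^{\frac{(y_j(i')-y_{j-1}(i))^2}{t_j-t_{j-1}}}v_L .
\]
Here $L$ is the line through the two points named in the exponent. If one of these points is undefined, or if $L\notin\mathcal L$, the basis vector is sent to zero.

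By the Cauchy--Schwarz inequality, each surviving term has a nonnegative total exponent. The exponent is zero exactly when the $k+1$ points of the term are collinear, and then they lie on one line of $\mathcal L$. The limit as $\eps\to0$ is therefore $\sum_{L\in\mathcal L}v_L^{\otimes(k+1)}$.
\end{proof}

\begin{corollary}\label{cor:threshold}
If $n\ge2$ and $1\le k<\binom{n+1}{2}$, then $\uQ(T^{(k)}_{\Mat_n})>n=q_\infty(\Mat_n)$.
\end{corollary}
\begin{proof}
Take $n+1$ general lines. Their $\binom{n+1}2$ crossing points have distinct abscissae, and the vertical line through a crossing point meets their union in $n$ points.
\end{proof}

For $n=2$ this range is sharp, by \cite[Ex.~4.7]{CGZ26}.

\begin{remark}
It is natural to ask whether a threshold linear in $\dim\calA$ suffices in Theorem~\ref{thm:main}, and whether $\uQ(T^{(k)}_{\Mat_n})=O(n+n^2/k)$. We leave both questions open. By Proposition~\ref{prop:lines}, the second bound would imply that only $O(n+n^2/k)$ lines can meet each of $k+1$ parallel columns of $n$ points. This is the Szemer\'edi--Trotter bound \cite{ST83} for such configurations, so a proof of it would contain that case of their theorem.
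\end{remark}

\end{document}
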